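\documentclass{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\numberwithin{equation}{section}

\newenvironment{pf}[1][Proof]{\par\smallskip\noindent{\bf #1}\quad}{\hfill$\blacksquare$\par\medskip}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\it Step #1.}\quad}
\def\dbR{\mathbb R}\def\dbS{\mathbb S}\def\dbE{\mathbb E}\def\dbP{\mathbb P}
\def\cA{\mathcal A}\def\cD{\mathcal D}\def\cE{\mathcal E}\def\cM{\mathcal M}
\def\cO{\mathcal O}\def\cP{\mathcal P}\def\cQ{\mathcal Q}\def\cR{\mathcal R}\def\cT{\mathcal T}
\def\om{\omega}\def\Om{\Omega}\def\e{\varepsilon}\def\g{\gamma}\def\f{\varphi}
\def\pa{\partial}\def\we{\wedge}\def\ch{{\mathrm H}}\def\err{{\mathsf e}}\def\qv{{\mathsf q}}
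\def\bom{{\boldsymbol\omega}}
\DeclareMathOperator{\BUC}{BUC}\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dist}{dist}\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\diag}{diag}

\title{Fully Nonlinear Elliptic Path Dependent PDE's:\\ Wellposedness and the Critical H\"older Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Dirichlet problem for uniformly elliptic path-dependent PDE's, in the viscosity sense introduced by Ren. We prove comparison and wellposedness with no hypothesis on the path-frozen PDE's and no strict monotonicity, and we allow the second order coefficients to depend on the path. H\"older continuity of order $1/2$ suffices for Bellman equations, any order above $1/2$ for Isaacs equations, and any order above $2/3$ for arbitrary nonlinearities. The exponent $1/2$ is optimal: we construct a linear equation, with coefficient H\"older continuous of every order below $1/2$, which has no uniformly continuous solution.
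\end{abstract}

\noindent{\bf Key words:} Viscosity solutions, path-dependent PDE's, comparison principle, Perron's method, H\"older coefficients.

\medskip
\noindent{\bf AMS subject classifications:} 35D40, 35J60, 35R15, 60H30.

\section{Introduction}

This paper is concerned with the elliptic path-dependent PDE (PPDE)
\begin{equation}\label{ppde}
-G(\om,u,\pa_\om u,\pa^2_{\om\om}u)=0~\mbox{ on }\cQ,\qquad u=\xi~\mbox{ on }\pa\cQ,
\end{equation}
where $\cQ$ is the set of stopped paths lying in a bounded convex domain $Q\subset\dbR^d$. The data are continuous for a distance $d^e$ which ignores the time parametrization. Such equations describe exit time control problems and games whose coefficients depend on the trajectory.

Ren \cite{Ren} defined viscosity solutions of \eqref{ppde}, following the parabolic theory of Ekren, Touzi and Zhang \cite{ETZ2,ETZ3}. He proved comparison and wellposedness for uniformly elliptic Lipschitz $G$ under three further restrictions. First, the solutions of the path-frozen PDE's must be approximable by classical sub- and supersolutions \cite[Assumption 4.1]{Ren}, a property verified there for convex equations. Second, $G$ must be strictly decreasing in $u$. Third, the modulus of continuity of $G$ in $\om$ must be uniform in all other variables, which rules out even the linear equation $a(\om):\pa^2_{\om\om}u=0$ with nonconstant $a$.

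Later work has dealt mostly with parabolic equations, possibly degenerate. Comparison is proved in \cite{RTZ,RR} under continuity for $L^p$-type distances, and in \cite{EZ} for a pseudo-Markovian notion of solution. For solutions in the Crandall--Lions sense we refer to Zhou \cite{Zhou} and Cosso, Gozzi, Rosestolato and Russo \cite{CGRR} for Bellman equations, to Zhou \cite{Zhou2} for the infinite horizon, and to Tang and Zhou \cite{TZ} for Isaacs equations. When applied to control problems with path-dependent diffusion, these results ask for a Lipschitz diffusion coefficient. The closest result below Lipschitz regularity that we know is linear: Kulik and Scheutzow \cite{KS} proved weak uniqueness for nondegenerate stochastic delay equations whose diffusion coefficient is H\"older of order strictly above $1/2$.

We remove the first two restrictions of \cite{Ren}, and we determine how far the third can be relaxed. Suppose that the second order part of $G$ has modulus $\rho_2$ in the path, as in Assumption \ref{ass:G} below. We prove that \eqref{ppde} is well posed
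\begin{itemize}
\item if $G$ is convex or concave in the Hessian and $\rho_2(r)=O(r^{1/2})$;
\item if $G$ is of Isaacs type and $\rho_2(r)=o(r^{1/2})$;
\item if $G$ is arbitrary, $\rho_2(r)=o(r^{2/3})$, and the first order part has modulus $o(r^{1/3})$.
\end{itemize}
The last case contains the main theorems of \cite{Ren}. One might expect every modulus $\rho_2$ to be admissible, at least for linear equations, as in the Markovian theory \cite{SV}. We show that this is false: existence can fail for a linear equation with $\rho_2(r)=O(r^{1/2}|\log r|^{9/4})$. Thus linear and Bellman equations with $\alpha$-H\"older coefficients are always well posed if and only if $\alpha\ge1/2$, and $1/2$ is also the critical exponent for Isaacs equations. By contrast, Markovian Isaacs equations are well posed slightly below $1/2$, see Krylov \cite{K14}. The obstruction is that the quadratic variation is, with high probability, an almost $1/2$-H\"older function of the path. A coefficient can therefore feed it into an ODE without uniqueness.

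The comparison proof doubles the variables in a thin tube $\{d^e(\om,\om')\le M\}$. A logarithmic penalty keeps the two end points well inside the tube. The two paths can then be extended independently, and the problem becomes finite dimensional. A similar reduction is used in \cite{Zhou,TZ}. We estimate the difference of the coefficients by a matrix inequality of Ishii and Lions \cite{IL}. The resulting error is absorbed by a quadratic gradient term coming from a concave change of unknown, which is the analytic counterpart of the Girsanov argument of \cite{KS}. To reach the exponent $1/2$ itself we add a third path. It carries a supersolution obtained by shaking the coefficients, as in Krylov \cite{K00}, on a much larger scale.

Section \ref{sec:prel} fixes the notation, and Section \ref{sec:def} defines the solutions. The main results are stated in Section \ref{sec:main}. Comparison is proved in Section \ref{sec:comp} and existence in Section \ref{sec:ex}. Section \ref{sec:counter} contains the counterexample. Two proofs are postponed to the Appendix.

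\section{Preliminary}\label{sec:prel}

We work in the setting of \cite{Ren}. Let $\Om$ be the space of continuous paths $\dbR^+\to\dbR^d$ starting from $0$, with canonical process $B$ and supremum norm $\|\cdot\|$, and let $\otimes_t$ denote concatenation at time $t$. Let $\Om^e$ be the set of paths which are eventually constant. For $\om\in\Om^e$, $\bar t(\om)$ is the first time after which $\om$ is constant, and $\om_\infty$ is its end point. For $\om,\eta\in\Om^e$ and a function $u$ we write
\[
\om\eta:=\om\otimes_{\bar t(\om)}\eta,\qquad u^\om(\eta):=u(\om\eta),\qquad u_t:=u(B_{t\we\cdot}).
\]
This product is associative. We equip $\Om^e$ with the separable pseudo-metric
\[
d^e(\om,\om'):=\inf\big\{\|\om\circ l-\om'\|:~l\mbox{ an increasing bijection of }\dbR^+\big\}.
\]
Continuity and semicontinuity refer to $d^e$, and $\BUC$ means bounded and uniformly continuous. A semicontinuous function is time-invariant, that is, it takes equal values at paths at distance zero. Inserting a pause in a path does not affect $d^e$, so the two parts of a concatenation can be matched separately. Hence
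\begin{equation}\label{concat}
|\om_\infty-\om'_\infty|\le d^e(\om,\om'),\qquad
d^e(\om\eta,\om'\eta')\le d^e(\om,\om')\vee\big\|(\om_\infty+\eta)-(\om'_\infty+\eta')\big\|.
\end{equation}
In particular $d^e(\om\eta,\om)\le\|\eta\|$ and $d^e(\om\eta,\om'\eta)\le d^e(\om,\om')$.

Let $\cR$ be the family of bounded open convex sets containing $0$. For $D\in\cR$, let $\ch_D$ be the exit time from $D$, and put
\[
\cD:=\{\om\in\Om^e:\ch_D(\om)=\infty\},\quad \pa\cD:=\{\om\in\Om^e:\ch_D(\om)=\bar t(\om)\},\quad\cl(\cD):=\cD\cup\pa\cD.
\]
We write $O_r$ for the open ball of radius $r$, $\cO_r$ for the corresponding set of paths, and $\ch_r:=\ch_{O_r}$. For symmetric matrices, $a:\g:=\tr(a\g)$, $|\g|$ is the operator norm, and $\g[h]:=\g h\cdot h$.

Let $\Theta$ be a compact convex set of pairs $(b,a)\in\dbR^d\times\dbS^d$ with $a$ positive definite. Let $\cP_\Theta$ be the set of laws under which $B$ is a semimartingale with drift $b_t\,dt$ and $d\langle B\rangle_t=2a_t\,dt$, where $(b_t,a_t)\in\Theta$. Set
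\[
\overline\cE^\Theta:=\sup_{\dbP\in\cP_\Theta}\dbE^\dbP,\qquad h_\Theta(z,\g):=\max_{(b,a)\in\Theta}\,(b\cdot z+a:\g).
\]
By It\^o's formula, $\overline\cE^\Theta[\ch_D]<\infty$ and $\inf_{\dbP\in\cP_\Theta}\dbE^\dbP[\ch_D]>0$. For $L\ge1$, the choice $\Theta=\{|b|\le L,~L^{-1}I\le a\le LI\}$ gives the class $\cP^L$ of \cite{Ren} and the operator
\[
h_L(z,\g)=L|z|+L\tr\g^+-L^{-1}\tr\g^-.
\]

\begin{lem}[Tower property, {\cite[Theorem 2.3]{NvH}, \cite[Theorem 2.1]{NN}}]\label{tower}
Let $\Xi$ be a Borel function on $\Om$ and $\tau$ a finite stopping time. Then $\Xi_\tau(\om):=\overline\cE^\Theta[\Xi(\om\otimes_{\tau(\om)}B)]$ is universally measurable, and $\overline\cE^\Theta[\Xi]=\overline\cE^\Theta[\Xi_\tau]$.
\end{lem}

Finally, $\f\in C^2(\cD)$ means that $\f$ is continuous on $\cD$ and that there are continuous functions $\pa_\om\f$, $\pa^2_{\om\om}\f$ on $\cD$ such that $d\f_t=\pa_\om\f_t\cdot dB_t+\frac12\pa^2_{\om\om}\f_t:d\langle B\rangle_t$ before $\ch_D$, under every $\dbP\in\bigcup_L\cP^L$.

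\section{Fully nonlinear elliptic PPDE's}\label{sec:def}

\subsection{Viscosity solutions}

Fix $Q\in\cR$. A modulus is a nondecreasing function $\rho$ with $\rho(0)=\rho(0+)=0$.

\begin{assum}\label{ass:G}
There are constants $C_0\ge0$, $L_0\ge1$ and moduli $\rho_0,\rho_1,\rho_2$ such that $G:\Om^e\times\dbR\times\dbR^d\times\dbS^d\to\dbR$ satisfies:

\noindent{\rm(i)} $|G(\cdot,0,0,0)|\le C_0$, and $G$ is nonincreasing in $y$;

\noindent{\rm(ii)} $G(\om,y,z,\g)-G(\om,y',z',\g')\le L_0|y-y'|+h_{L_0}(z-z',\g-\g')$;

\noindent{\rm(iii)} $|G(\om,y,z,\g)-G(\om',y,z,\g)|\le\rho_0(r)(1+|y|)+\rho_1(r)|z|+\rho_2(r)|\g|$, where $r=d^e(\om,\om')$.
\end{assum}

Condition (ii) expresses Lipschitz continuity and uniform ellipticity. The dual generator $\check G(\om,y,z,\g):=-G(\om,-y,-z,-\g)$ satisfies the same assumption.

For $\om\in\cQ$, let $\underline\cA^Lu(\om)$ be the set of $\f$ such that, for some small $\e>0$, $\f\in C^2(\cO_{2\e})$ and
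\[
(\f-u^\om)_0\le\dbE^\dbP\big[(\f-u^\om)_\tau\big]\quad\mbox{for all }\dbP\in\cP^L\mbox{ and all stopping times }\tau\le\ch_\e\we\e.
\]

\begin{defn}[\cite{Ren}]
A bounded time-invariant Borel function $u$ on $\cl(\cQ)$ is a $\cP^L$-viscosity subsolution if $G(\om,u(\om),\pa_\om\f_0,\pa^2_{\om\om}\f_0)\ge0$ for all $\om\in\cQ$ and $\f\in\underline\cA^Lu(\om)$. It is a supersolution if $-u$ is a subsolution for $\check G$, and a solution if it is both.
\end{defn}

\subsection{A definition by barriers}

Let $\om\in\cQ$, and let $D$ be open and convex with $\om_\infty\in D\subset Q$. We denote by $\cD_\om$ the set of extensions $\om\eta$ which stay in $D$ after time $\bar t(\om)$, and by $\pa\cD_\om$ the set of extensions stopped at their first exit from $D$ after that time. We identify $\phi\in C^2(\dbR^d)$ with the functional $\om\mapsto\phi(\om_\infty)$, and we write $G[\phi](\om):=G(\om,\phi(\om_\infty),D\phi(\om_\infty),D^2\phi(\om_\infty))$.

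\begin{defn}\label{def:barrier}
A bounded function $u$ on $\cl(\cQ)$ is a barrier subsolution if, for all such $\om,D,\phi$,
\[
\sup_{\cD_\om}G[\phi]<0\quad\mbox{and}\quad u\le\phi\mbox{ on }\pa\cD_\om\qquad\mbox{imply}\qquad u(\om)\le\phi(\om).
\]
Barrier supersolutions and solutions are defined by duality, as above.
\end{defn}

No regularity of $u$ is required. The conclusion $u\le\phi$ extends to all of $\cD_\om$, because $\cD_{\om'}\subset\cD_\om$ and $\pa\cD_{\om'}\subset\pa\cD_\om$ for $\om'\in\cD_\om$. A barrier subsolution for $G$ is also one for every larger generator.

\begin{prop}\label{prop:equiv}
Let Assumption \ref{ass:G} hold.

\noindent{\rm(i)} For any $L\ge1$, an upper semicontinuous $\cP^L$-viscosity subsolution is a barrier subsolution.

\noindent{\rm(ii)} A barrier subsolution in $\BUC(\cl(\cQ))$ is a $\cP^L$-viscosity subsolution for every $L\ge L_0$.
\end{prop}

Part (i) is proved directly in the Appendix. Part (ii) is proved in Section \ref{sec:ex} and is not used before then.

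\section{Main results}\label{sec:main}

We say that $G$ is {\it star-shaped} if, for some constant $C_1$,
\begin{equation}\label{star}
G(\om,y,z,t\g)\le tG(\om,y,z,\g)+C_1(1-t)(1+|y|+|z|)\quad\mbox{for all }t\in[0,1].
\end{equation}

\begin{assum}\label{ass:H}
One of the following holds as $r\to0$:

\noindent{\rm(a)} $G$ is convex in $\g$ or concave in $\g$, and $\rho_2(r)=O(r^{1/2})$;

\noindent{\rm(b)} $G$ or $\check G$ is star-shaped, and $\rho_2(r)=o(r^{1/2})$;

\noindent{\rm(c)} $\rho_2(r)=o(r^{2/3})$ and $\rho_1(r)=o(r^{1/3})$.
\end{assum}

\begin{eg}{\rm
Under Assumption \ref{ass:G}, a generator which is convex in $\g$ is star-shaped. So is the Isaacs generator
\[
G(\om,y,z,\g)=\inf_k\sup_l\big\{a^{k,l}(\om):\g+f^{k,l}(\om,y,z)\big\}\quad\mbox{with}\quad|f^{k,l}|\le C_1(1+|y|+|z|).
\]
Every generator considered in \cite{Ren} satisfies (c), with $\rho_1=\rho_2=0$.
}\end{eg}

\begin{thm}[Comparison result]\label{thm:comp}
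Let Assumptions \ref{ass:G} and \ref{ass:H} hold, and let $L\ge1$. Let $u$ be an upper semicontinuous $\cP^L$-viscosity subsolution and $v$ a lower semicontinuous $\cP^L$-viscosity supersolution. If $u\le\xi\le v$ on $\pa\cQ$ for some $\xi\in\BUC(\pa\cQ)$, then $u\le v$ on $\cQ$.
\end{thm}

\begin{thm}[Wellposedness]\label{thm:wp}
Let Assumptions \ref{ass:G} and \ref{ass:H} hold, and let $\xi\in\BUC(\pa\cQ)$. For every $L\ge L_0$, the problem \eqref{ppde} has exactly one $\cP^L$-viscosity solution in $\BUC(\cl(\cQ))$.
\end{thm}

\begin{thm}[Optimality]\label{thm:counter}
Let $d\ge2$ and $Q\in\cR$. There exist $\xi\in\BUC(\pa\cQ)$ and $a:\Om^e\to\dbS^d$ with $\frac13I\le a\le I$ and
\[
|a(\om)-a(\om')|\le C\,r^{1/2}|\log r|^{9/4}\quad\mbox{whenever}\quad d^e(\om,\om')\le r\le\tfrac12,
\]
such that the problem $-a:\pa^2_{\om\om}u=0$ on $\cQ$, $u=\xi$ on $\pa\cQ$, has no $\cP^L$-viscosity solution in $\BUC(\cl(\cQ))$, for any $L\ge1$.
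\end{thm}

\begin{cor}
Let $d\ge2$ and $0<\alpha\le1$. The conclusion of Theorem \ref{thm:wp} holds for all $\xi\in\BUC(\pa\cQ)$ and all $G$ convex in $\g$ satisfying Assumption \ref{ass:G} with $\rho_2(r)=O(r^\alpha)$ if and only if $\alpha\ge1/2$. The same is true within the class of linear $G$.
\end{cor}

\begin{rem}{\rm
We do not know whether (b) extends to $\rho_2(r)=O(r^{1/2})$, nor whether $2/3$ can be lowered to $1/2$ when neither $G$ nor $\check G$ is star-shaped. No optimality is claimed for the power of the logarithm.
}\end{rem}

\section{Comparison result}\label{sec:comp}

Theorem \ref{thm:comp} follows from Proposition \ref{prop:equiv} (i) and the next statement, whose proof occupies this section.

\begin{prop}\label{prop:comp}
Let Assumptions \ref{ass:G} and \ref{ass:H} hold. Let $u$ and $v$ be a barrier subsolution and a barrier supersolution, with $u\le\xi\le v$ on $\pa\cQ$ for some $\xi\in\BUC(\pa\cQ)$. Then
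\[
\Delta:=\lim_{r\to0}\,\sup\big\{u(\om)-v(\om'):~\om,\om'\in\cl(\cQ),~d^e(\om,\om')\le r\big\}\le0.
\]
\end{prop}

\subsection{Boundary estimate and Perron's construction}

This subsection uses only Assumption \ref{ass:G}. We extend $\xi$ to a function in $\BUC(\Om^e)$, with modulus $\rho_\xi$. For $x_0\in\pa Q$, let $n$ be the outer unit normal of a supporting hyperplane at $x_0$. With $\mu:=2L_0^2$, the function $\psi_{x_0}(x):=e^{\mu\,{\rm diam}\,Q}(1-e^{\mu(x-x_0)\cdot n})$ satisfies
\begin{equation}\label{psi}
\psi_{x_0}(x_0)=0,\qquad\psi_{x_0}\ge0\quad\mbox{and}\quad h_{L_0}(D\psi_{x_0},D^2\psi_{x_0})\le-1\quad\mbox{on }\overline Q.
\end{equation}
We fix one of these functions and call it $\psi$.

\begin{lem}\label{lem:bd}
There are a constant $R$ and a modulus $m$, depending only on $Q,C_0,L_0,\xi$, such that every barrier subsolution $u$ with $u\le\xi$ on $\pa\cQ$ satisfies $u\le R$ and $u(\om)\le\xi(\om)+m(\dist(\om_\infty,\pa Q))$.
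\end{lem}

\begin{pf}
The function $\phi_0:=\sup|\xi|+(C_0+1)\psi$ satisfies $G[\phi_0]\le-1$ on $\cQ$. Hence $u\le R:=\max_{\overline Q}\phi_0$. Next let $\om\in\cQ$ with $\dist(\om_\infty,\pa Q)<\delta$, and let $x_0\in\pa Q$ be a nearest point. Take
\[
D:=Q\cap(x_0+O_\delta),\qquad\phi(x):=\xi(\om)+\rho_\xi(2\delta)+2R\delta^{-2}|x-x_0|^2+K\psi_{x_0}(x).
\]
A path in $\pa\cD_\om$ either ends at distance $\delta$ from $x_0$, or belongs to $\pa\cQ$ and is within $2\delta$ of $\om$. In both cases $u\le\phi$ there. Since $\phi\ge-R$, we have $G[\phi]\le-1$ on $\cD_\om$ for $K=K(\delta)$ large. Therefore $u(\om)\le\xi(\om)+\rho_\xi(2\delta)+C_\delta\dist(\om_\infty,\pa Q)$, and $\delta$ is arbitrary.
\end{pf}

By duality there is a modulus $\bar m$, depending on the same data, with the following property. If $u,v$ are a barrier sub- and supersolution, possibly for two different generators with constants $C_0,L_0$, and $u\le\xi\le v$ on $\pa\cQ$, then
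\begin{equation}\label{bd}
u(\om)-v(\om')\le\bar m(r)\quad\mbox{whenever}\quad d^e(\om,\om')\le r\mbox{ and }\dist(\om_\infty,\pa Q)\le r.
\end{equation}

The next construction is Perron's method, in the form given to it by Ishii \cite{Ishii}.

\begin{prop}\label{prop:perron}
Let $U$ be the supremum of all barrier subsolutions $w$ with $w\le\xi$ on $\pa\cQ$. Then $U$ is a barrier solution, $|U|\le R$, and $U=\xi$ on $\pa\cQ$.
\end{prop}

\begin{pf}
We use the classical maximum principle in the following form:
\begin{equation}\label{classical}
G[\phi']<0<G[\phi]\mbox{ on }\cD_\om\quad\mbox{and}\quad\phi\le\phi'\mbox{ on }\pa D\qquad\mbox{imply}\qquad\phi\le\phi'\mbox{ on }D.
\end{equation}
Indeed, a point where $\phi-\phi'$ has a positive maximum is the end point of a path in $\cD_\om$, and $G[\phi]\le G[\phi']$ at this path.

Since $G[-\phi_0]\ge1$, \eqref{classical} shows that the function equal to $-\phi_0$ on $\cQ$ and to $\xi$ on $\pa\cQ$ is a barrier subsolution. With Lemma \ref{lem:bd} this gives $|U|\le R$ and $U=\xi$ on $\pa\cQ$. By Definition \ref{def:barrier}, a bounded supremum of barrier subsolutions is a barrier subsolution.

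Suppose that $U$ is not a barrier supersolution. Then for some $\om,D,\phi$ we have $G[\phi]>0$ on $\cD_\om$, $\phi\le U$ on $\pa\cD_\om$, and $\phi(\om)>U(\om)$. Put $w:=U\vee\phi$ on $\cD_\om$ and $w:=U$ elsewhere. We show that $w$ is a barrier subsolution, which contradicts the definition of $U$.

Let $\sup_{\cD'_{\om'}}G[\phi']<0$ and $w\le\phi'$ on $\pa\cD'_{\om'}$. Since $U\le w$, we have $U\le\phi'$ on $\cD'_{\om'}\cup\pa\cD'_{\om'}$. It remains to prove $\phi(\om')\le\phi'(\om')$ when $\om'\in\cD_\om$. Given $x\in\pa(D\cap D')$, extend $\om'$ by the segment ending at $x$. At the resulting path, $\phi\le U\le\phi'$ if $x\in\pa D$, and $\phi\le w\le\phi'$ otherwise. We conclude by \eqref{classical} on $D\cap D'$.
\end{pf}

\subsection{A maximum principle on the path space}

The next lemma allows us to compute at an approximate maximum as if the functions were smooth.

\begin{lem}\label{lem:max}
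For $1\le i\le k$, let $G_i$ satisfy Assumption \ref{ass:G}, and let $w_i$ be a barrier subsolution for $G_i$ with $|w_i|\le R$. Let $E\subset(\dbR^d)^k$ be open, and let $J\in C^2(\dbR^k\times E)$ satisfy $\pa_{y_i}J>0$ on $[-R,R]^k\times E$. Let $\cT\subset\cQ^k$ be a nonempty set of tuples $\bom=(\om^i)_i$ with $\bom_\infty\in E$, and assume that
\[
\Psi(\bom):=J\big(w_1(\om^1),\dots,w_k(\om^k),\bom_\infty\big)\quad\mbox{has a finite supremum $S$ on }\cT.
\]
Assume also that there are $r_0>0$ and a compact set $K\subset E$ such that
\begin{equation}\label{slack}
\bom\in\cT,~~\Psi(\bom)>S-r_0,~~\max_i\|\eta^i\|<r_0\quad\mbox{imply}\quad(\om^i\eta^i)_i\in\cT,\mbox{ with end points in }K.
\end{equation}
Then there are a maximizing sequence $\bom^n\in\cT$, a point $\hat x\in K$, and quadratic polynomials $\pi_i$ such that:

\noindent{\rm(i)} $\bom^n_\infty\to\hat x$, $w_i(\om^{i,n})\to\pi_i(\hat x_i)$, and $G_i(\om^{i,n},\cdot)$ converges locally uniformly to some $\hat G_i$;

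\noindent{\rm(ii)} $\hat G_i(\pi_i(\hat x_i),D\pi_i(\hat x_i),D^2\pi_i)\ge0$;

\noindent{\rm(iii)} $\Phi(x):=J(\pi_1(x_1),\dots,\pi_k(x_k),x)$ satisfies $D\Phi(\hat x)=0$ and $D^2\Phi(\hat x)\le0$.
\end{lem}

\begin{pf}
\step1 Fix $r<r_0\we1$ and $\bom\in\cT$ with $\Psi(\bom)>S-r^3$. Put $G_i^r:=\sup_{\|\eta\|<r}G_i(\om^i\eta,\cdot)$. On the ball $A_i:=\om^i_\infty+O_r$, let $\tilde w_i$ be the upper semicontinuous envelope of
\[
x\longmapsto\sup\big\{w_i(\om^i\eta):~\|\eta\|<r,~\om^i_\infty+\eta_\infty=x\big\}.
\]
By \eqref{slack} and the monotonicity of $J$, we have $J(\tilde w(x),x)\le S$ on $\prod_iA_i$.

We claim that $\tilde w_i$ is a viscosity subsolution of $-G_i^r=0$ on $A_i$, in the usual sense \cite{CIL}. Otherwise $\tilde w_i-\phi$ has a strict local maximum $0$ at a point $x_0$ where $G_i^r[\phi]<0$. Choose a small ball $D$ centered at $x_0$ and then $\kappa>0$ so that $G_i^r[\phi-\kappa]\le-\kappa$ on $D$ and $\tilde w_i\le\phi-\kappa$ on $\pa D$. There is a path $\om'=\om^i\eta$ with $\|\eta\|<r$, ending in $D$, such that $w_i(\om')>\phi(\om')-\kappa$. This contradicts Definition \ref{def:barrier} for $(\om',D,\phi-\kappa)$.

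\step2 Let $w_i^\nu(x):=\sup_{x'\in A_i}\{\tilde w_i(x')-|x-x'|^2/\nu\}$. These functions are semiconvex. Since $G_i^r$ does not depend on $x$ and is nonincreasing in $y$, for small $\nu$ they are subsolutions near the closed ball of radius $r/2$ around $\om^i_\infty$. As $J$ is $C^2$ and increasing in $y$, the function
\[
x\longmapsto J(w^\nu(x),x)-8r|x-\bom_\infty|^2
\]
is semiconvex. It exceeds $S-r^3$ at $\bom_\infty$, and it is at most $S+C\sqrt\nu-2r^3$ on the sphere $|x-\bom_\infty|=r/2$. So for small $\nu$ it has an interior maximum point $\bar x$. We subtract $r|x-\bar x|^2$ to make the maximum strict, and apply Jensen's lemma and Alexandrov's theorem \cite[Lemma A.3, Theorem A.2]{CIL}. This gives a point $x^r$ near $\bar x$ such that each $w_i^\nu$ is twice differentiable at $x_i^r$, with Taylor polynomial $\pi_i^r$, and such that $\Phi^r(x):=J(\pi^r(x),x)$ satisfies
\[
\Phi^r(x^r)>S-r^3,\qquad|D\Phi^r(x^r)|\le Cr,\qquad D^2\Phi^r(x^r)\le CrI,\qquad G_i^r[\pi_i^r](x_i^r)\ge0.
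\]

\step3 On $[-R,R]^k\times K$, the derivatives of $J$ up to order two are bounded and $\pa_{y_i}J$ is bounded away from $0$. The second inequality therefore bounds $D\pi_i^r(x_i^r)$, and the third bounds $D^2\pi_i^r$ from above. The fourth, with uniform ellipticity, then bounds $D^2\pi^r_i$ from below. All these bounds are independent of $r$.

Choose $\eta^i$ with $\|\eta^i\|<r$ and $w_i(\om^i\eta^i)\ge\pi_i^r(x_i^r)-r$, and put $\bom^r:=(\om^i\eta^i)_i\in\cT$. Along a sequence $r\to0$, the points $x^r$, the polynomials $\pi^r_i$, the numbers $w_i(\om^i\eta^i)$ and the equi-Lipschitz functions $G_i(\om^i\eta^i,\cdot)$ all converge. By Assumption \ref{ass:G} (iii), $G_i^r$ also converges to $\hat G_i$. This proves (ii) and (iii). Finally $\hat y_i:=\lim w_i(\om^i\eta^i)\ge\pi_i(\hat x_i)$, while $J(\hat y,\hat x)\le S\le J(\pi(\hat x),\hat x)$. Since $J$ is strictly increasing in $y$, equality holds throughout. This proves (i) and shows that the sequence is maximizing.
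\end{pf}

We apply the lemma to a supersolution $v$ through the function $-v$ and the dual generator. We also need the following form of an inequality of Ishii and Lions \cite{IL}, proved in the Appendix.

\begin{lem}\label{lem:IL}
Let $X,N\in\dbS^d$ and $\Lambda\ge0$ satisfy $X[h+k]-N[h]\le\Lambda|k|^2$ for all $h,k\in\dbR^d$. If $\hat G$ satisfies Assumption \ref{ass:G} (ii) and $0<\theta\le1/(3L_0)$, then
\[
\hat G(y,z,X)-\hat G(y,z,N)+\theta(|X|+|N|)\le6L_0\theta^2\Lambda.
\]
\end{lem}

\subsection{An estimate in a tube}

For $M,A>0$ and $|z|<M/2$, define
\begin{equation}\label{f}
f(z):=-A\log\Big(1-\frac{4|z|^2}{M^2}\Big).\qquad\mbox{Then}\qquad|D^2f|\le\frac{12A}{M^2}+\frac2A|Df|^2.
\end{equation}
Indeed, $D^2f=\frac4{M^2}(2A+|z||Df|)I+\frac1ADf\otimes Df$, and $4|z||Df|/M^2\le2|Df|/M\le4A/M^2+|Df|^2/A$.

\begin{prop}\label{prop:tube}
Let $G_1,G_2$ satisfy Assumption \ref{ass:G}. Let $u$ be a barrier subsolution for $G_1$ and $v$ a barrier supersolution for $G_2$, with $|u|,|v|\le R$ and $u\le\xi\le v$ on $\pa\cQ$. Let $M,\e>0$ and $\kappa_0,\kappa_1,\kappa_2\ge0$ be such that
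\[
G_1(\om,y,z,\g)-G_2(\om',y,z,\g)\le\kappa_0(1+|y|)+\kappa_1|z|+\kappa_2|\g|\quad\mbox{whenever }d^e(\om,\om')\le M.
\]
Put $\vartheta:=M+\kappa_2+\iota\e$, where $\iota=1$ is always allowed and $\iota=0$ is allowed if $G_2$ is star-shaped. There is $C$, depending only on $d,Q,R,L_0$ and, if $\iota=0$, on $C_1$, such that for $\e+\vartheta\le1/C$,
\[
u(\om)-v(\om')\le\bar m(M)+C\err,\qquad\err:=\e+\kappa_0+\frac{\kappa_1^2}\e+\frac{\vartheta^4}{\e M^2},
\]
for all $\om,\om'\in\cQ$ with $d^e(\om,\om')\le M$ and $|\om_\infty-\om'_\infty|\le M/4$.
\end{prop}

\begin{pf}
\step1 Let $\chi(y):=y-\frac\e2(y+R)^2$. On $[-R,R]$ we have $y-2R^2\e\le\chi(y)\le y$ and $\frac12\le1-2R\e\le\chi'\le1$. Write $x=\om_\infty$ and $x'=\om'_\infty$. For constants $\sigma,A>0$ to be chosen, let $S$ be the supremum of
\[
\Psi:=u(\om)-\sigma\psi(x)-\chi(v(\om'))-f(x-x')\quad\mbox{on}\quad\cT:=\big\{(\om,\om')\in\cQ^2:d^e(\om,\om')\le M,~|x-x'|<M/2\big\}.
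\]
We claim that $S\le\bar m(M)+2R^2\e$. Assume the contrary. By \eqref{bd}, nearly maximizing pairs satisfy $\dist(x,\pa Q)>M$. On such pairs $f(x-x')$ is bounded, so $|x-x'|$ stays away from $M/2$. By \eqref{concat}, condition \eqref{slack} holds.

Lemma \ref{lem:max} provides jets $(y_i,p_i,X_i)$ with $\hat G_1(y_1,p_1,X_1)\ge0\ge\hat G_2(y_2,p_2,X_2)$. Evaluating all functions at the limit point, put
\[
t:=\chi'(y_2),\qquad q:=Df,\qquad X:=X_1-\sigma D^2\psi,\qquad N:=tX_2-\e\,p_2\otimes p_2.
\]
The first order condition, and the second order condition in the direction $(h+k,h)$, read
\[
p_1-\sigma D\psi=q=tp_2,\qquad X[h+k]-N[h]\le|D^2f|\,|k|^2.
\]
Moreover $y_1\ge y_2-2R^2\e$, because $S>0$.

\step2 By \eqref{psi}, $\hat G_1(y_1,q,X)\ge\sigma$. By Assumption \ref{ass:G} (i) and (ii),
\[
\hat G_2(y_1,q,N)\le\hat G_2(y_2,p_2,tX_2)+C\e(1+|p_2|)-\frac\e{L_0}|p_2|^2.
\]
If $\iota=0$, \eqref{star} bounds the first term on the right by $C\e(1+|p_2|)$. If $\iota=1$, the Lipschitz property bounds it by $C\e|X_2|\le2C\e(|N|+\e|p_2|^2)$. Since $\e$ is small and $|q|\le|p_2|$, in both cases
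\[
\hat G_2(y_1,q,N)\le C\e-\frac\e{2L_0}|q|^2+C\iota\e|N|.
\]
Combining these inequalities with the hypothesis on $G_1-G_2$ and with Lemma \ref{lem:IL}, we obtain
\begin{align*}
\sigma&\le C(\e+\kappa_0)+\kappa_1|q|-\frac\e{2L_0}|q|^2+\hat G_2(y_1,q,X)-\hat G_2(y_1,q,N)+C\vartheta(|X|+|N|)\\
&\le C(\e+\kappa_0)+\kappa_1|q|-\frac\e{2L_0}|q|^2+C_2\vartheta^2\Big(\frac{12A}{M^2}+\frac2A|q|^2\Big).
\end{align*}
The constants do not depend on $\sigma$ or $A$. With $A:=8L_0C_2\vartheta^2/\e$, maximizing over $q$ gives $\sigma\le C_3\err$. The choice $\sigma:=2C_3\err$ yields a contradiction and proves the claim.

Finally, for $|z|\le M/4$ we have $f(z)\le A\le C\err$, because $\vartheta\ge M$. The proposition follows.
\end{pf}

\begin{pf}[Proof of Proposition \ref{prop:comp} in cases (b) and (c)]
We apply Proposition \ref{prop:tube} with $G_1=G_2=G$ and $\kappa_j=\rho_j(M)$. Pairs with a path in $\pa\cQ$ are covered by \eqref{bd}. Fix a small $\delta>0$.

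In case (b), replacing $(u,v,\xi,G)$ by $(-v,-u,-\xi,\check G)$ if necessary, we may assume that $G$ is star-shaped. Take $\iota=0$ and $\e=\delta$. As $M\to0$ we have $\vartheta^4/M^2\to0$, so $\Delta\le C\delta$.

In case (c), take $\iota=1$ and $\e=\delta M^{2/3}$. As $M\to0$ we have $\kappa_1^2/\e\to0$, and eventually $\vartheta\le2\e$. So $\Delta\le C\delta^3$. In both cases we let $\delta\to0$.
\end{pf}

\subsection{The convex case}

At the exponent $1/2$, the term $\e+\vartheta^4/(\e M^2)$ cannot be made small by a choice of $\e$. We now apply the concave change of unknown to the difference of two supersolutions. This difference is nearly constant where it matters, so a very large curvature costs nothing.

\begin{pf}[Proof of Proposition \ref{prop:comp} in case (a)]
By duality we assume that $G$ is convex in $\g$. Fix $K>0$ with $\rho_2(2M)\le K\sqrt M$ for small $M$.

\step1 Define $G^M(\om,\cdot):=\sup\{G(\tilde\om,\cdot):d^e(\tilde\om,\om)<M\}$. This generator is convex in $\g$, hence star-shaped, and it satisfies Assumption \ref{ass:G} with the same data as $G$. To check (iii), let $d^e(\om,\om')=r$ and $d^e(\tilde\om,\om)<M$. Reparametrize $\tilde\om$ so that $\|\tilde\om-\om'\|<M+r$. Then $\om'+\frac M{M+r}(\tilde\om-\om')$ is at distance less than $M$ from $\om'$, and at most $r$ from $\tilde\om$.

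Let $U_M$ be the function of Proposition \ref{prop:perron} for $G^M$. By its definition, $u\le U_M\le U_{M'}$ for $M\le M'$. We enlarge $R$ so that also $|v|\le R$. Fix $\sigma>0$ and put
\[
s(M):=\sup\big\{U_M(\om)-v(\om')-\sigma\psi(\om'_\infty):~\om,\om'\in\cQ,~d^e(\om,\om')\le M\big\},\qquad s:=\lim_{M\downarrow0}s(M).
\]
The function $s(\cdot)$ is nondecreasing. It suffices to prove $s\le0$, since then $\Delta\le\sigma\max_{\overline Q}\psi$ for every $\sigma$. Assume that $s>0$.

We shall choose small parameters $\lambda$, then $\ell$, then $M\le\ell^3$. Let $f$ be given by \eqref{f} with $A:=576L_0^2K^2\lambda M$, and let
\[
\Pi(z):=\frac{|z|^2}{\ell^3},\qquad\chi(\beta):=\frac\beta2+\frac14\Big(\lambda-\sqrt{\lambda^2+\beta^2}\Big).
\]
Then $\chi(0)=0$, $\frac14<\chi'<\frac34$, and $\chi''\le-1/(12\lambda)$ on $[-\lambda,\lambda]$. Write $x,x',x''$ for the end points of $\om,\om',\om''$. Let $\cT$ be the set of triples in $\cQ^3$ with
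\[
d^e(\om,\om')\le M,\qquad|x-x'|<M/2,\qquad d^e(\om,\om'')\le\ell/2.
\]
Let $S$ be the supremum on $\cT$ of $\Psi:=-\alpha-\chi(\beta)-f(x-x')$, where
\[
\alpha:=U_\ell(\om'')+\Pi(x-x'')-U_M(\om),\qquad\beta:=v(\om')+\sigma\psi(x')+s-U_\ell(\om'')-\Pi(x'-x'').
\]
Note that $\Psi$ is strictly increasing in each of $U_M(\om)$, $-v(\om')$ and $-U_\ell(\om'')$.

\step2 We show that there is $\err=\err(\ell)\ge\ell$, independent of $M$ and tending to $0$ with $\ell$, such that
\begin{equation}\label{three}
\alpha\ge-\err\quad\mbox{and}\quad\alpha+\beta\ge-\err\quad\mbox{on }\cT,\qquad\mbox{and}\qquad S\ge-\err.
\end{equation}
If $d^e(\om,\om'')\le\ell/2$, then $G^M(\om,\cdot)\le G^\ell(\om'',\cdot)$. So Proposition \ref{prop:tube}, with width $\ell/2$, $\kappa_j=0$, $\iota=0$ and $\e=\ell$, gives $\alpha\ge-\bar m(\ell)-C\ell$ when $|x-x''|\le\ell/8$. Otherwise $\Pi(x-x'')\ge2R$ and $\alpha\ge0$.

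Next, $|\Pi(x-x'')-\Pi(x'-x'')|\le M/\ell^2\le\ell$ on $\cT$. Hence $\alpha+\beta\ge s-s(\ell)-\ell$.

For the last bound let $M_1<M/2$. Since $U_{M_1}\le U_M$ and $s(M_1)\ge s$, there is a pair with $d^e(\om,\om')\le M_1$ and $U_M(\om)-v(\om')-\sigma\psi(x')\ge s-M_1$. Take $\om''=\om$. Then $\alpha+\beta\le M_1$ and $\beta\ge s-s(\ell)-\Pi(x'-x)$. Since $\beta-\chi(\beta)\ge\beta\we0$, we get
\[
\Psi\ge-M_1+s-s(\ell)-\Pi(x'-x)-f(x-x').
\]
Letting $M_1\to0$ gives $S\ge s-s(\ell)$. This proves \eqref{three}.

Consider now a triple with $\Psi\ge-2\err$, that is, $\alpha+\chi(\beta)+f\le2\err$. If $\beta\ge0$, use $\chi(\beta)\ge\beta/4$ and $\alpha\ge-\err$. If $\beta<0$, use $\chi(\beta)\ge3\beta/4$ and $\alpha+\beta\ge-\err$. In both cases
\begin{equation}\label{small}
|\alpha|,~|\beta|,~f(x-x')\le12\err,\qquad\mbox{and hence}\qquad U_M(\om)-v(\om')\ge s-25\err.
\end{equation}
We take $\ell$ so small that $12\err\le\lambda$ and $s-25\err>\bar m(\ell)$. By \eqref{bd}, $\dist(x,\pa Q)>\ell$. Also $\Pi(x-x'')\le2R+12\err$, so $|x-x''|\le\ell/4$ for small $\ell$, and $|x-x'|$ stays away from $M/2$. By \eqref{concat}, condition \eqref{slack} holds.

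\step3 Lemma \ref{lem:max} provides limit generators $\hat G_i$ and jets $(y_i,p_i,X_i)$, $i=1,2,3$, for $U_M$, $v$ and $U_\ell$ respectively. Here $\hat G_2$ is convex in $\g$. Also $\hat G_2\le\hat G_3$, because $d^e(\om',\om'')<\ell$ on $\cT$. Put $\bar p_2:=p_2+\sigma D\psi$ and $\bar X_2:=X_2+\sigma D^2\psi$. By \eqref{small}, $y_1\ge y_2$ and $y_1\ge y_3-12\err$. With \eqref{psi} this yields
\begin{equation}\label{ineqs}
\hat G_1(y_1,p_1,X_1)\ge0,\qquad\hat G_2(y_1,\bar p_2,\bar X_2)\le-\sigma,\qquad\hat G_2(y_1,p_3,X_3)\le L_0\lambda.
\end{equation}
At the limit point put $t:=\chi'(\beta)$, $q:=Df$, $g:=D\Pi(x-x'')$, $g':=D\Pi(x'-x'')$ and $w:=\bar p_2-p_3$. Then $|g|\le\ell^{-2}$ and $|g-g'|\le M/\ell^3$. The first order conditions are
\[
p_1=g+q,\qquad q=t(\bar p_2-g'),\qquad(1-t)p_3=g-tg'.
\]
Consequently
\[
p_1=t\bar p_2+(1-t)p_3,\qquad|q|\le|w|+3M/\ell^3,\qquad|p_1|\le|q|+\ell^{-2}.
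\]
The second order condition in the direction $(h+k,h,h)$ is
\[
X_1[h+k]-N[h]\le\Lambda|k|^2,\qquad N:=t\bar X_2+(1-t)X_3+\chi''(\beta)\,w\otimes w,\qquad\Lambda:=|D^2f|+2\ell^{-3}.
\]
By ellipticity, convexity and \eqref{ineqs},
\[
\hat G_2(y_1,p_1,N)\le-\frac\sigma4+L_0\lambda+L_0|w|-\frac{|w|^2}{12L_0\lambda}.
\]
Below, $o(1)$ denotes quantities tending to $0$ as $M\to0$ with $\lambda,\ell$ fixed, and $C$ depends only on $L_0$ and $K$. By Assumption \ref{ass:G} (iii), Lemma \ref{lem:IL} and \eqref{f},
\begin{align*}
0\le\hat G_1(y_1,p_1,X_1)&\le\hat G_2(y_1,p_1,X_1)+K\sqrt M|X_1|+|w|+o(1)\\
&\le\hat G_2(y_1,p_1,N)+6L_0K^2M\Lambda+|w|+o(1)\\
&\le\hat G_2(y_1,p_1,N)+C\lambda+\frac{|w|^2}{24L_0\lambda}+|w|+o(1).
\end{align*}
We add the last two estimates and maximize over $w$, which gives $\sigma/4\le C\lambda+o(1)$. This is false if $\lambda$ was chosen small and $M$ is small enough.
\end{pf}

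\section{Existence}\label{sec:ex}

\subsection{Regularity}

Let Assumptions \ref{ass:G} and \ref{ass:H} hold, and let $U$ be the barrier solution of Proposition \ref{prop:perron}. Proposition \ref{prop:comp} with $u=v=U$ says exactly that $U$ is uniformly continuous on $\cl(\cQ)$. Theorem \ref{thm:wp} therefore follows from Theorem \ref{thm:comp} and Proposition \ref{prop:equiv} (ii), which we now prove.

\subsection{Viscosity property}

\begin{lem}\label{lem:rep}
Let $c\ge0$, and let $w\in\BUC(\cl(\cO_r))$ be a barrier subsolution on $\cO_r$ for the generator $h_\Theta-c$. Then $w_0\le\overline\cE^\Theta[w_{\ch_r}-c\,\ch_r]$.
\end{lem}

\begin{pf}
For $\om\in\cl(\cO_r)$, let $\ch^\om$ be the exit time of $\om_\infty+B$ from $O_r$, and put $W(\om):=\overline\cE^\Theta[w^\om_{\ch^\om}-c\,\ch^\om]$. This function is bounded and equals $w$ on $\pa\cO_r$. The generator satisfies Assumption \ref{ass:G} with $\rho_j=0$. By Proposition \ref{prop:comp}, it suffices to show that $W$ is a barrier supersolution.

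Let $h_\Theta(D\phi,D^2\phi)>c$ on $\overline D$ and $\phi\le W$ on $\pa\cD_\om$. As $\Theta$ is convex, a partition of unity gives a smooth map $(b,a):\dbR^d\to\Theta$, constant outside a compact set, with $b\cdot D\phi+a:D^2\phi\ge c$ on $\overline D$. Let $\dbP\in\cP_\Theta$ be the law under which $\om_\infty+B$ is the diffusion with this generator, and let $\tau$ be its exit time from $D$. Apply Lemma \ref{tower} at $\tau\we n$ and let $n\to\infty$. With It\^o's formula we get
\[
W(\om)\ge\dbE^\dbP[W^\om_\tau-c\tau]\ge\dbE^\dbP[\phi(\om_\infty+B_\tau)-c\tau]\ge\phi(\om).
\]
\end{pf}

\begin{pf}[Proof of Proposition \ref{prop:equiv} (ii)]
Let $\f\in\underline\cA^Lu(\om)$, with parameter $\e$, and put $z:=\pa_\om\f_0$, $\g:=\pa^2_{\om\om}\f_0$. Suppose that $G(\om,u(\om),z,\g)=-3c<0$. Let $\pi(x):=z\cdot x+\frac12\g[x]$ and $w:=u^\om-\pi$. Here $o(1)$ refers to $r\to0$.

\step1 For small $r$, $w$ is a barrier subsolution on $\cO_r$ for $h_{L_0}-2c$. Indeed, let $\eta\in\cO_r$ and $\eta_\infty\in D\subset O_r$. Let $h_{L_0}(D\phi,D^2\phi)<2c$ on $D$, and $w\le\phi$ on $\pa\cD_\eta$. Then the Laplacian of $\phi$ is less than $2c$. So on $D$ we have $\phi\ge\min_{\pa D}\phi-cr^2\ge u(\om)-o(1)$, uniformly in $\eta,D,\phi$. By Assumption \ref{ass:G}, the function $\tilde\phi:=(\phi+\pi)(\cdot-\om_\infty)$ satisfies
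\[
G[\tilde\phi](\om\eta')\le-3c+o(1)+2c\le-c/2\quad\mbox{for all }\eta'\in\cD_\eta.
\]
Since $u$ is a barrier subsolution, $w(\eta)\le\phi(\eta)$.

\step2 By Lemma \ref{lem:rep}, there is $\dbP\in\cP^{L_0}\subset\cP^L$ with $\dbE^\dbP[w_{\ch_r}]-w_0\ge c\,\dbE^\dbP[\ch_r]>0$. Take $r<\e$ and $\tau:=\ch_r\we\e$. The oscillation of $w$ on $\cl(\cO_r)$ is $o(1)$, and $\dbP[\ch_r>\e]\le\dbE^\dbP[\ch_r]/\e$. The derivatives of $\f-\pi$ are continuous and vanish at the zero path. Hence
\[
\big|\dbE^\dbP[w_{\ch_r}-w_\tau]\big|+\big|\dbE^\dbP[(\f-\pi)_\tau]-\f_0\big|\le o(1)\,\dbE^\dbP[\ch_r].
\]
Thus $\dbE^\dbP[(u^\om-\f)_\tau]-(u^\om-\f)_0\ge(c-o(1))\dbE^\dbP[\ch_r]>0$ for small $r$. This contradicts $\f\in\underline\cA^Lu(\om)$.
\end{pf}

\section{Optimality of the exponent $1/2$}\label{sec:counter}

We first recover the quadratic variation from an unparametrized path.

\begin{lem}\label{lem:qv}
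Let $T>0$ and let $W$ be a real Brownian motion. There is a function $\qv$ on the eventually constant real paths, with a modulus of continuity $\varpi$ satisfying $\varpi(r)\le Cr^{1/2}|\log r|^{1/4}$ for $r\le\frac12$, such that
\[
\dbP\big[\qv(W_{s\we\cdot})=s\mbox{ for all }s\le T\big]\ge0.98.
\]
\end{lem}

\begin{pf}
For $N\ge2$ define
\[
V_N(\om):=\sup_{0\le t_0\le\dots\le t_N}\sum_{i=1}^N|\om_{t_i}-\om_{t_{i-1}}|,\qquad\mu_N:=\dbE[V_N(W_{1\we\cdot})],\qquad S_N:=V_N/\mu_N.
\]
The function $V_N$ is $2N$-Lipschitz for $d^e$, and the uniform partition gives $\mu_N\ge\sqrt{2N/\pi}$. So $S_N$ is $3\sqrt N$-Lipschitz.

The variable $V_N(W_{s\we\cdot})$ has mean $\sqrt s\,\mu_N$. It is the supremum of the centered Gaussian variables $\sum_i\pm(W_{t_i\we s}-W_{t_{i-1}\we s})$, which have variance at most $s$. By the Gaussian concentration inequality \cite[Section 7.1]{Led}, such a supremum deviates from its mean by more than $x$ with probability at most $2e^{-x^2/(2s)}$. Thus, for $s\le T$,
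\[
\dbP\Big[|S_N(W_{s\we\cdot})-\sqrt s|>K\sqrt{(\log N)/N}\Big]\le2N^{-K^2/(\pi T)}.
\]
Sum this over $N\ge2$ and over the values $\sqrt s=j\sqrt T/N$, $0\le j\le N$. Both $S_N(W_{s\we\cdot})$ and $\sqrt s$ are nondecreasing in $s$, so the bound extends to intermediate $s$ with an extra error $\sqrt T/N$. Therefore, for $K$ large, with probability at least $0.98$ all the pairs $(W_{s\we\cdot},s)$, $s\le T$, belong to
\[
\Gamma:=\Big\{(\om,s):~0\le s\le T,~~|S_N(\om)-\sqrt s|\le K\sqrt{(\log N)/N}~\mbox{ for all }N\ge2\Big\}.
\]
Any two elements of $\Gamma$ satisfy $|s-s'|\le\varpi(d^e(\om,\om'))$, where
\[
\varpi(r):=2\sqrt T\inf_{N\ge2}\Big\{2K\sqrt{(\log N)/N}+3\sqrt N\,r\Big\}.
\]
This is a concave modulus, and $N=\lceil|\log r|^{1/2}/r\rceil$ gives the stated bound. McShane's extension $\qv(\om):=\inf_{(\om',s')\in\Gamma}\{s'+\varpi(d^e(\om,\om'))\}$ has modulus $\varpi$, and $\qv(\om)=s$ for $(\om,s)\in\Gamma$.
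\end{pf}

\begin{pf}[Proof of Theorem \ref{thm:counter}]
\step1 We construct the data. Fix $\varrho>0$ with $\overline O_{2\varrho}\subset Q$. Let $\cM$ be the set of martingale laws with $\frac14I\le d\langle B\rangle/dt\le2I$. By the Doob and Markov inequalities, there are $0<t_0<t_1$ such that $\dbP[t_0<\ch_\varrho,~\ch_Q\le t_1]\ge0.94$ for all $\dbP\in\cM$. Let $\qv$ be given by Lemma \ref{lem:qv} with $T=2t_1$.

Under $\dbP\in\cM$, each coordinate $B^i$ is a Brownian motion run with the clock $\langle B^i\rangle$. Since $\qv$ is time-invariant, the event
\[
\Om_0:=\big\{t_0<\ch_\varrho,~~\ch_Q\le t_1,~~\qv(B^i_{t\we\cdot})=\langle B^i\rangle_t\mbox{ for }t\le t_1\mbox{ and }i=1,2\big\}
\]
satisfies $\dbP[\Om_0]\ge0.9$ for all $\dbP\in\cM$.

Let $F$ be the odd function equal to $y\log^2y$ on $(0,e^{-4}]$ and constant on $[e^{-4},\infty)$. It is nondecreasing, concave on $\dbR^+$, and bounded by $0.3$. Moreover $1/F$ is integrable at $0+$. Define $y_0>0$ by $\int_0^{y_0}dy/F(y)=t_0/4$. Writing $\om^1,\om^2$ for the first two coordinates of $\om$, put
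\[
Y(\om):=\qv(\om^2)-\qv(\om^1),\qquad a:=\tfrac12\diag\big(1,1+F(Y),1,\dots,1\big),\qquad\xi:=\big((Y/y_0)\we1\big)\vee(-1).
\]
Since $|F(y)-F(y')|\le2F(|y-y'|)$, the coefficient $a$ has modulus $F(2\varpi(r))\le Cr^{1/2}|\log r|^{9/4}$. Also $\xi\in\BUC(\Om^e)$.

Suppose that $u\in\BUC(\cl(\cQ))$ is a $\cP^L$-viscosity solution with $u=\xi$ on $\pa\cQ$. By Proposition \ref{prop:equiv} (i), both $u$ and $-u$ are barrier subsolutions for the generator $a(\om):\g$.

\step2 We construct a law along which $u$ is almost a submartingale. Fix $s\in(0,t_0/2)$ and put $\delta:=F(s/2)/8$. Let $r<\varrho$ be so small that $|a(\om)-a(\om')|\le\delta/2$ when $d^e(\om,\om')\le2r$. Let $\cQ_r:=\{\om\in\cQ:\dist(\om_\infty,\pa Q)>r\}$.

For $\om\in\cQ_r$, the function $u^\om$ is a barrier subsolution on $\cO_r$ for $h_\Theta$, where $\Theta:=\{0\}\times\{a':|a'-a(\om)|\le\delta/2\}$. Given $\e>0$, Lemma \ref{lem:rep} provides a law in $\cP_\Theta$ with $u(\om)<\dbE[u^\om_{\ch_r}]+\e$. By uniform continuity, the same law satisfies this inequality at all paths of $\cQ_r$ in a neighborhood of $\om$, which we take of radius at most $r$. By separability we obtain a countably valued Borel selection of such laws.

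Define $\dbP$ as follows. Up to $\tau_0:=s\we\ch_\varrho$, $B$ is a Brownian motion with covariance $\diag(1,\frac12,1,\dots,1)$. At time $\tau_n$, if $B_{\tau_n\we\cdot}\in\cQ_r$, we continue with the selected law for $\e=2^{-n}r$ until $\tau_{n+1}:=\inf\{t>\tau_n:|B_t-B_{\tau_n}|=r\}$. At the first $\tau_n$ with $B_{\tau_n\we\cdot}\notin\cQ_r$, denoted by $\tau$, we switch to a standard Brownian motion. Then $\dbP\in\cM$. Almost surely only finitely many steps occur, $\ch_\varrho\le\tau<\ch_Q$, and
\[
\Big|\frac{d\langle B\rangle_t}{dt}-2a(B_{t\we\cdot})\Big|\le2\delta\quad\mbox{on }[\tau_0,\tau].
\]
The path $B_{\tau\we\cdot}$ is within distance $r$ of $\pa\cQ$. Summing over the steps, we get
\begin{equation}\label{submart}
\dbE^\dbP[u_{\tau_0}]\le\dbE^\dbP[u_\tau]+2r\le\dbE^\dbP[\xi_\tau]+o(1)\quad\mbox{as }r\to0.
\end{equation}

\step3 On $\Om_0$ we have $\tau_0=s$ and $Y_t=\langle B^2\rangle_t-\langle B^1\rangle_t$ for $t\le\tau$. Hence $Y_s=-s/2$, and
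\[
\frac{dY_t}{dt}\le F(Y_t)+4\delta=F(Y_t)+\tfrac12F(s/2)\quad\mbox{on }[s,\tau].
\]
So $Y$ stays below $-s/2$, and $d|Y|/dt\ge\frac12F(|Y|)$. It follows that $\int_0^{|Y_\tau|}dy/F(y)\ge(\tau-s)/2\ge t_0/4$, that is, $\xi_\tau=-1$ on $\Om_0$. Therefore $\dbE^\dbP[\xi_\tau]\le-0.8$. The left side of \eqref{submart} does not depend on $r$. Letting $r\to0$ and then $s\to0$, we obtain $u_0\le-0.8$.

Now repeat Steps 2 and 3 for $-u$, with initial covariance $\diag(1,\frac32,1,\dots,1)$. On $\Om_0$ we then have $Y_s=s/2$ and $dY/dt\ge F(Y)-4\delta$, so $\xi_\tau=1$. This gives $-u_0\le-0.8$, a contradiction.
\end{pf}

\section{Appendix}

\begin{pf}[Proof of Proposition \ref{prop:equiv} (i)]
We use a version of the Borwein--Preiss principle \cite{BP} in which paths are only extended. Related arguments appear in \cite{Zhou,CGRR}.

\step1 Let $g(\zeta):=(\|\zeta\|-|\zeta_\infty|)^2+|\zeta_\infty|^2$. This function is continuous, and $g(\zeta)\ge\frac12\|\zeta\|^2$. For each $\zeta$ there is $p(\zeta)\in\dbR^d$ with $|p(\zeta)|\le2\|\zeta\|$ such that
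\begin{equation}\label{gauge}
g(\zeta\zeta')\le g(\zeta)+p(\zeta)\cdot\zeta'_\infty+6\|\zeta'\|^2\quad\mbox{for all }\zeta'.
\end{equation}
Indeed, put $x:=\zeta_\infty$ and $x':=x+\zeta'_\infty$. Then $0\le\|\zeta\zeta'\|-|x'|\le(\|\zeta\|-|x'|)\vee2\|\zeta'\|$, so
\[
g(\zeta\zeta')\le\|\zeta\|^2-2\|\zeta\||x'|+2|x'|^2+4\|\zeta'\|^2.
\]
Now use $|x'|\ge|x|+n\cdot\zeta'_\infty$, where $n:=x/|x|$ (and $n:=0$ if $x=0$). This gives \eqref{gauge} with $p(\zeta)=4x-2\|\zeta\|n$.

\step2 Suppose that $G[\phi]\le-c<0$ on $\cD_\om$, that $X:=u-\phi\le0$ on $\pa\cD_\om$, and that $X(\om)>0$. Fix $\e>0$, and put $\om^0:=\om$ and $X_0(\zeta):=X(\om\zeta)$. Below, $X_k$ is defined on the set of $\zeta$ with $\om^k\zeta\in\cD_{\om^k}\cup\pa\cD_{\om^k}$, and ${\bf0}$ is the zero path. Choose $\zeta^k$ and define inductively
\[
X_k(\zeta^k)\ge X_k({\bf0})\vee\big(\sup X_k-\e8^{-k}\big),\qquad\om^{k+1}:=\om^k\zeta^k,\qquad X_{k+1}(\zeta):=X_k(\zeta^k\zeta)-\e2^{-k}g(\zeta).
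\]
By time-invariance we may assume $\bar t(\zeta^k)\le2^{-k}$. The numbers $X_k({\bf0})$ increase to a limit $X_*\ge X(\om)>0$, and $\sup X_k\to X_*$. Since $X(\om^k)\ge X_k({\bf0})>0$, each $\om^k$ lies in $\cD_\om$.

For $\zeta=\zeta^{k+1}\cdots\zeta^{n-1}$ we have
\[
\sup X_k-\e8^{-k}\le X_n({\bf0})\le X_{k+1}(\zeta)\le\sup X_k-\e2^{-k}g(\zeta),
\]
so $\|\zeta\|^2\le2\cdot4^{-k}$. Hence $\om^k$ converges uniformly to some $\hat\om\in\cD_\om\cup\pa\cD_\om$, and we can write $\hat\om=\om^k\hat\zeta^k$. By upper semicontinuity, $X(\hat\om)\ge X_k(\hat\zeta^k)\ge X_*>0$. In particular $\hat\om\in\cD_\om$. For small $\zeta$, define
\[
\hat X(\zeta):=\lim_{k\to\infty}X_k(\hat\zeta^k\zeta)=X(\hat\om\zeta)-\e\sum_{k\ge0}2^{-k}g(\hat\zeta^{k+1}\zeta).
\]
Then $\hat X(\zeta)\le X_*\le\hat X({\bf0})$. By \eqref{gauge}, there is $p$ with $|p|\le4\e\,{\rm diam}\,Q$ such that
\begin{equation}\label{touch}
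X(\hat\om\zeta)-X(\hat\om)\le p\cdot\zeta_\infty+12\e\|\zeta\|^2\quad\mbox{for all small }\zeta.
\end{equation}

\step3 Let $\dbP\in\cP^L$ and $\tau\le\ch_r\we r$, with $r\le d/(2L^2)$ small. Doob's inequality and It\^o's formula give
\[
\dbE^\dbP\|B_{\tau\we\cdot}\|^2\le(2L^2r+16dL)\,\dbE^\dbP[\tau],\qquad\dbE^\dbP|B_\tau|^2\ge(2d/L-2Lr)\,\dbE^\dbP[\tau].
\]
Hence $\dbE^\dbP\|B_{\tau\we\cdot}\|^2\le17L^2\,\dbE^\dbP|B_\tau|^2$. By \eqref{touch}, the function
\[
\f(\zeta):=\phi(\hat\om_\infty+\zeta_\infty)+p\cdot\zeta_\infty+204\e L^2|\zeta_\infty|^2
\]
belongs to $\underline\cA^Lu(\hat\om)$. Since $u(\hat\om)>\phi(\hat\om)$, the subsolution property gives $0\le G[\phi](\hat\om)+C\e\le-c+C\e$, with $C$ independent of $\e$. This is false for small $\e$.
\end{pf}

\begin{pf}[Proof of Lemma \ref{lem:IL}]
Taking $k=0$ gives $X\le N$. Put $T:=\tr(N-X)$, so that $\hat G(y,z,X)-\hat G(y,z,N)\le-T/L_0$. For $|h|=1$ and $0<s\le1$, the choices $k=\pm sh$ give $(s^2\pm2s)X[h]\le\Lambda s^2+T$. Hence $|X|\le\Lambda s+T/s$ and $|N|\le|X|+T\le\Lambda s+2T/s$. With $s=3L_0\theta$ we obtain $\theta(|X|+|N|)\le6L_0\theta^2\Lambda+T/L_0$.
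\end{pf}

\begin{thebibliography}{99}
\bibitem{BP} J. M. Borwein and D. Preiss, A smooth variational principle with applications to subdifferentiability and to differentiability of convex functions, {\it Trans. Amer. Math. Soc.} 303 (1987).
\bibitem{CGRR} A. Cosso, F. Gozzi, M. Rosestolato and F. Russo, Path-dependent Hamilton--Jacobi--Bellman equation: uniqueness of Crandall--Lions viscosity solutions, arXiv:2107.05959.
\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, {\it Bull. Amer. Math. Soc.} 27 (1992).
\bibitem{ETZ2} I. Ekren, N. Touzi and J. Zhang, Viscosity solutions of fully nonlinear parabolic path dependent PDEs: Part I, {\it Ann. Probab.} 44 (2016).
\bibitem{ETZ3} I. Ekren, N. Touzi and J. Zhang, Viscosity solutions of fully nonlinear parabolic path dependent PDEs: Part II, {\it Ann. Probab.} 44 (2016).
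\bibitem{EZ} I. Ekren and J. Zhang, Pseudo Markovian viscosity solutions of fully nonlinear degenerate PPDEs, arXiv:1604.02239.
\bibitem{Ishii} H. Ishii, Perron's method for Hamilton--Jacobi equations, {\it Duke Math. J.} 55 (1987).
\bibitem{IL} H. Ishii and P.-L. Lions, Viscosity solutions of fully nonlinear second-order elliptic partial differential equations, {\it J. Differential Equations} 83 (1990).
\bibitem{K00} N. V. Krylov, On the rate of convergence of finite-difference approximations for Bellman's equations with variable coefficients, {\it Probab. Theory Related Fields} 117 (2000).
\bibitem{K14} N. V. Krylov, To the theory of viscosity solutions for uniformly elliptic Isaacs equations, arXiv:1404.1629.
\bibitem{KS} A. Kulik and M. Scheutzow, Well-posedness, stability, and sensitivities for stochastic delay equations: a generalized coupling approach, {\it Ann. Probab.} 48 (2020), arXiv:1808.06050.
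\bibitem{Led} M. Ledoux, {\it The Concentration of Measure Phenomenon}, Amer. Math. Soc., 2001.
\bibitem{NN} A. Neufeld and M. Nutz, Nonlinear L\'evy processes and their characteristics, {\it Trans. Amer. Math. Soc.} 369 (2017), arXiv:1401.7253.
\bibitem{NvH} M. Nutz and R. van Handel, Constructing sublinear expectations on path space, {\it Stochastic Process. Appl.} 123 (2013).
\bibitem{Ren} Z. Ren, Viscosity solutions of fully nonlinear elliptic path dependent partial differential equations, {\it Ann. Appl. Probab.} 26 (2016), arXiv:1401.5210.
\bibitem{RR} Z. Ren and M. Rosestolato, Viscosity solutions of path-dependent PDEs with randomized time, arXiv:1806.07654.
\bibitem{RTZ} Z. Ren, N. Touzi and J. Zhang, Comparison of viscosity solutions of fully nonlinear degenerate parabolic path-dependent PDEs, arXiv:1511.05910.
\bibitem{SV} D. W. Stroock and S. R. S. Varadhan, {\it Multidimensional Diffusion Processes}, Springer, 1979.
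\bibitem{TZ} S. Tang and J. Zhou, Viscosity solutions of second order path-dependent partial differential equations and applications, arXiv:2405.06309.
\bibitem{Zhou} J. Zhou, Viscosity solutions to second order path-dependent Hamilton--Jacobi--Bellman equations and applications, arXiv:2005.05309.
\bibitem{Zhou2} J. Zhou, Viscosity solutions to second order elliptic Hamilton--Jacobi--Bellman equation with infinite delay, arXiv:2112.13363.
\end{thebibliography}

\end{document}
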